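\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fh}{\widehat{F}}
\newcommand{\Sh}{\widehat{\Sigma}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\op}[1]{\|#1\|_{\mathrm{op}}}

\title{The sample complexity of FastICA:\\ Matching bounds under random initialization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
FastICA is the standard algorithm for independent component analysis. In dimension $d$, spectral methods need about $d^2$ samples, whereas a recent analysis of the first step of FastICA has put its requirement at $d^4$. We show that the right scale is $d^3/\log^2 d$. We study the one-unit algorithm with a smooth nonlinearity such as $\tanh$, with empirical whitening, and with the same data used at every step. Above this scale, polynomially many random starts find every suitably non-Gaussian source to accuracy $O(\sqrt{d/n})$ in $O(\log d)$ steps. For identically distributed sources, $d^{1+\nu}$ starts suffice, for any $\nu>0$. Below this scale, polynomially many runs all remain as uninformative as a random guess for $(n/d^2)^{1/6}$ steps. The two bounds agree up to a constant factor, including their dependence on the number of starts. The lower bound rests on a conditional integration by parts formula, which replaces Gaussian conditioning for non-Gaussian data over a polynomial number of adaptive steps.
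\end{abstract}

\section{Introduction}

Independent component analysis (ICA) seeks to recover $d$ independent sources from $n$ samples of an unknown linear mixture~\cite{Comon}. In practice it is most often carried out with FastICA~\cite{HO,Hyv}, a fixed-point iteration started from a random direction. Despite this wide use, the number of samples that the iteration needs in high dimension has not been determined. This paper determines it up to a constant factor, for runs of up to a polynomial number of steps.

The classical theory keeps the dimension fixed. It establishes fast local convergence at the population level~\cite{Hyv,OY} and gives the asymptotic variance of the estimates~\cite{TKO}. For the usual non-polynomial nonlinearities, the iteration can also have spurious attracting points~\cite{Wei}. Polynomial sample bounds for other, moment-based, algorithms go back to Frieze, Jerrum and Kannan~\cite{FJK}.

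Two recent papers are closest to ours. Auddy and Yuan~\cite{AY} show that the optimal error is of order $\sqrt{d/n}$. They attain it in polynomial time with about $d^2$ samples by means of a spectral initialization, and they give low-degree evidence that $d^2$ cannot be improved. They also point out that random initialization of FastICA becomes unreliable when $d$ is large. Ricci, Bardone and Goldt~\cite{RBG} analyze the first step from a random start, in a model with one non-Gaussian direction. They find that recovery requires $n\gtrsim d^4$, with an intermediate regime between $d^3$ and $d^4$. Neither paper determines what many steps from a random start can achieve.

We show that, with $R=d^K$ random starts, the transition occurs at
\[
 n\asymp \frac{d^3}{\log^2 R}.
\]
Above this level, each source that satisfies a non-Gaussianity condition is found by one of the runs, at the rate $\sqrt{d/n}$ (Corollary~\ref{CorUp}). Below it, no run attains a correlation larger than $O(\sqrt{\log R/d})$ with any source during the first $(n/d^2)^{1/6}$ steps (Corollary~\ref{CorLow}). Near the transition this is $d^{1/6-o(1)}$ steps, to be compared with the $O(\log d)$ steps that suffice above it.

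The main obstacle is that each iterate depends on the data to which it is applied. For Gaussian data, such dependence can be handled by conditioning~\cite{Bolt,BM}, even for polynomially many steps~\cite{LW}. Wu and Zhou~\cite{WZ1,WZ2} have used this method to analyze tensor power iteration, and the scalar recursion that arises below is an analogue of theirs. In ICA the data are not Gaussian. The universality results that we know of cover a bounded or roughly logarithmic number of nonlinear steps~\cite{BLM,BHX}. We instead integrate by parts along a direction in data space that leaves all earlier iterates unchanged. Directions of this kind are familiar from the partial Malliavin calculus~\cite{NZ}. Our contribution is to construct them for the iteration, with bounds strong enough for Stein's method~\cite{Stein,Cha}.

Section~\ref{SecBack} describes the algorithm and the model. Section~\ref{SecGen} contains general results on the population and sample-based updates, and Section~\ref{SecCons} derives the two bounds from them. Longer proofs are given in the appendices.

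\section{Background and model examples}\label{SecBack}

\subsection{FastICA and its population version}

We observe $Ax_1,\dots,Ax_n$. The matrix $A\in\R^{d\times d}$ is invertible and unknown. The $x_j$ are i.i.d.\ copies of a vector $x\in\R^d$ whose coordinates, the sources, are independent with mean zero and variance one. We write $X$ for the $n\times d$ matrix with rows $x_j$, and $\Pn$ for the average over the sample.

\paragraph{Sample-based updates:}
The observations are first whitened, that is, multiplied by the inverse square root of their empirical second moment matrix. Call the results $z_j$. Given a nonlinearity $g$ and a unit vector $w^0$, FastICA computes
\begin{equation}\label{EqAlg}
 w^{t+1}=\frac{\Fh(w^t)}{\|\Fh(w^t)\|_2},\qquad
 \Fh(w):=\Pn\big[z\,g(\ip{w}{z})-g'(\ip{w}{z})\,w\big].
\end{equation}
A \emph{random start} is a uniform unit vector independent of the data.

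We make two reductions. First, let $\Sh=\Pn[xx^T]$ and $M=\Sh^{-1/2}$. Then $z_j=QMx_j$ for an orthogonal matrix $Q$. The update is equivariant under rotations and random starts are invariant, so we may take $Q=I$. Finding source $i$ then means approaching $\pm e_i$. Second, whitening ensures that $\Fh$ is unchanged when a linear function is added to $g$. After rescaling, we may therefore replace $g$ by a function $h$ with
\[
 \E h'(Z)=0,\qquad \E h(Z)^2=1,\qquad Z\sim\mathcal N(0,1).
\]

\paragraph{Population updates:}
For any $v\in\R^d$, define the unwhitened operator and its mean by
\[
 F_n(v):=\Pn\big[x\,h(\ip{v}{x})-h'(\ip{v}{x})\,v\big],\qquad F(v):=\E F_n(v).
\]

\subsection{Conditions and examples}

We assume throughout that the model is regular in the following sense.

\begin{definition}[Regular model]
The function $g$ is odd and not linear, and each of its derivatives of order at least one is bounded. Each source has an even density $p_l$ that is positive on an open interval and zero outside it. On this interval, the Stein kernel
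$\tau_l(u):=p_l(u)^{-1}\int_u^\infty y\,p_l(y)\,dy$
is $C_0$-Lipschitz.
\end{definition}

The sources need not have the same law, and any number of them may be Gaussian. The next condition is used only for the positive results.

\begin{definition}[Visible source]
Source $i$ is \emph{visible} if, with $U_\mu:=\mu x_i+\sqrt{1-\mu^2}\,Z$,
\begin{equation}\label{EqVis}
 \big|\E[x_ih(U_\mu)-\mu h'(U_\mu)]\big|\ge c_0\mu^3\qquad\text{for all }\mu\in[0,1].
\end{equation}
\end{definition}

Here $c_0>0$ is a fixed constant. At $\mu=1$ this is the usual condition for local convergence~\cite{Hyv}. As $\mu\to0$, the expectation is $(\gamma_i+o(1))\mu^3$, where $\gamma_i:=(\E x_i^4-3)\,\E h'''(Z)/6$.

\paragraph{Examples:}
The nonlinearities $\tanh u$ and $ue^{-u^2/2}$ are admissible. The Gaussian, uniform and Laplace laws have Stein kernels $1$, $(3-u^2)/2$ and $1/2+|u|/\sqrt2$, respectively.

For $g=\tanh$, any source whose kernel is strictly monotone in $|u|$ is visible for some $c_0>0$. This covers uniform and Laplace sources. Indeed, the expectation in~\eqref{EqVis} is a positive multiple of $\mu\operatorname{Cov}\big(\tau_i(x_i),\E[\operatorname{sech}^2U_\mu\mid x_i]\big)$. For $\mu>0$ both functions are strictly monotone in $|x_i|$, so the covariance does not vanish. Moreover $\gamma_i\neq0$, because $\E x_i^4-3=3\operatorname{Cov}(\tau_i(x_i),x_i^2)$ and $\E\tanh'''(Z)=\operatorname{Cov}(Z^2,\operatorname{sech}^2Z)$.

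\paragraph{Notation:}
We fix $\eta>0$, assume that $d^{2+\eta}\le n\le d^{1/\eta}$, and take $d$ sufficiently large. Constants $c,C$ depend only on $g,C_0,c_0,\eta$. We write $a\prec b$, or $a=O_\prec(b)$, when $|a|\le(\log d)^Cb$. For vectors, the $O$-notation refers to the Euclidean norm. Finally, set
\[
 \eps:=\sqrt{d/n},\qquad \delta:=d/\sqrt n,\qquad T:=\lfloor\delta^{-1/3}\rfloor=\lfloor(n/d^2)^{1/6}\rfloor .
\]

\section{General results}\label{SecGen}

\subsection{Analysis of the population update}

The population operator acts much like a coordinatewise cube. Let $w_{-i}$ denote $w$ with coordinate $i$ deleted.

\begin{lemma}\label{LemPop}
Let $\|v\|_2\le2$ and $\|w\|_2=1$.
\begin{enumerate}
\item[(a)] We have $|F_l(v)|\le C|v_l|^3$ and $\op{DF(v)}\le C\|v\|_\infty^2$.
\item[(b)] We have $F_l(w)=w_l^3\,(\gamma_l+O(\|w\|_\infty))$.
\item[(c)] If source $i$ is visible and $\|w_{-i}\|_\infty\le c$, then $|F_i(w)|\ge c_0|w_i|^3/2$.
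\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{AppPop}. Fix a visible source $i$, and define
\[
 r(w):=\frac{\|w_{-i}\|_\infty}{|w_i|},\qquad \theta(w):=\frac{\|w_{-i}\|_2}{|w_i|}.
\]
Thus $\theta$ is the tangent of the angle to $\pm e_i$. The next result shows that $F$ contracts this tangent on the cone where $r$ is small, even under perturbations.

\begin{theorem}\label{ThmPop}
There is a constant $c_1>0$ with the following property. Let $w$ be a unit vector with $\mu:=|w_i|>0$ and $\|w_{-i}\|_\infty\le c_1$. If $\|y-F(w)\|_\infty\le\kappa\mu^3$ for some $\kappa\le c_1$, then $|y_i|\ge c_1\mu^3$ and
\[
 r(y)\le C\big(r(w)^3+\kappa\big),\qquad
 \theta(y)\le C\Big(r(w)^2\,\theta(w)+\frac{\|y-F(w)\|_2}{\mu^3}\Big).
\]
\end{theorem}

\begin{proof}
The bound on $|y_i|$ follows from Lemma~\ref{LemPop}(c). By part (a), the vector $F(w)_{-i}$ has sup norm at most $C\mu^3r(w)^3$ and Euclidean norm at most $C\mu^3r(w)^2\theta(w)$. Now add the perturbation and divide by $|y_i|$.
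\end{proof}

\subsection{Analysis of the sample-based update}

We begin with bounds that hold uniformly over the argument. Put $L:=(\log d)^{10}$ and $\bar h_n(v):=\Pn[h'(\ip{v}{x})]$.

\begin{lemma}\label{LemUnif}
There is a set $\mathcal G$ of data matrices, of probability at least $1-\exp(-\log^9d)$, on which the following hold for all $u,v,w$ of norm at most $2$.
\begin{enumerate}
\item[(a)] All entries of $X$ are at most $L$ in absolute value, and $\Pn\ip{v}{x}^4\le C$.
\item[(b)] Each of $\op{\Sh-I}$, $\op{DF_n(v)-DF(v)}$ and $|\bar h_n(v)-\E\bar h_n(v)|$ is at most $C\eps$.
\item[(c)] Let $\rho_l$ be the kernel defined in~\eqref{EqRho}. For all $l$, all $f_0\in\{\tau_l,\rho_l\}$, all $f_1,f_2\in\{1,\mathrm{id},h,h',h''\}$ and all $f_3\in\{1,h',h''\}$,
\[
 (\Pn-\E)\big[f_0(x_l)f_1(\ip{u}{x})f_2(\ip{v}{x})f_3(\ip{w}{x})\big]\prec\eps .
\]
\item[(d)] If $\|w\|_2=1$, then $\|\Fh(w)-F_n(w)\|_2\le C\eps(\eps+\|w\|_\infty^2)$ and $\|\Fh(w)-F(w)\|_2\le C\eps$.
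\end{enumerate}
\end{lemma}

See Appendix~\ref{AppUnif} for the proof.

\subsubsection{Guarantees inside the cone}

Theorem~\ref{ThmPop} and Lemma~\ref{LemUnif}(d) give convergence once $|w_i|^3\gg\eps$. At a random start this would require about $d^4$ samples. However, a single coordinate of the sampling error is much smaller than its norm, and in fact $|w_i|^2\gg\eps$ is enough. Define
\[
 \kappa(w):=\frac{\eps}{|w_i|^2}+\frac{\sqrt{\log d/n}}{|w_i|^3}.
\]

\begin{theorem}\label{ThmBasin}
There is a constant $c_2>0$ with the following property. Suppose that $n\ge d^3/\log^3d$ and that source $i$ is visible. Let $w^0$ be independent of the data, with $r(w^0)\le c_2$ and $\kappa(w^0)\le c_2^2$. Then, with probability at least $1-d^{-2}$, the iterates~\eqref{EqAlg} satisfy $\theta(w^t)\le C\eps$ for all $t\ge C\log d$.
\end{theorem}

We prove this in Appendix~\ref{AppBasin}, using leave-out sequences in the manner of Chen et al.~\cite{CCFM}.

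\subsubsection{The sampling error along a trajectory}\label{SecStein}

We next describe the law of the sampling error at $w^t$ given the past. In this subsection we assume that $n\le d^3$.

To make conditioning elementary, we add a small perturbation, which is removed at the end of the argument. Let $N^0,N^1,\dots$ be i.i.d., with a smooth density supported in the unit ball, and let $0<\sigma\le\delta$. Define
\[
 Y(w):=\sqrt n\,\Fh(w),\qquad Y^t:=Y(w^t)+\sigma N^t,\qquad
 \xi^t:=Y^t-\sqrt n\,F(w^t),\qquad a^t:=\sqrt d\,w^t .
\]
The start $w^0$ is independent of the data. Each later unit vector $w^t$ may be any measurable function of the history $(w^0,Y^0,\dots,Y^{t-1})$. We write $\E_t$ for expectation given this history, and $q_{sr}:=\ip{w^s}{w^r}$. Let $\vt>0$ be a sufficiently small constant. The constants $C$ below depend on neither $\vt$ nor $\sigma$.

\begin{definition}[Diffuse history]
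The history at a time $t\le T$ is \emph{diffuse} if $\|a^s\|_\infty\le\log d$ for $s\le t$, if $\|\xi^s\|_\infty\le\log d$ and $\|\xi^s\|_2\le2\sqrt d$ for $s<t$, and if
\begin{equation}\label{EqOverlap}
 |q_{sr}|\le\vt\,2^{-|s-r|}+\delta^{0.4}\qquad\text{for all distinct }s,r\le t .
\end{equation}
\end{definition}

We use the submultiplicative weight $\omega(k):=\min\{2^{|k|},\delta^{-0.45}\}$ and the cutoff $\chi(X):=(1-n^3\operatorname{dist}(X,\mathcal G))_+$, with distance measured in Frobenius norm. The bounds of Lemma~\ref{LemUnif} remain valid, up to constant factors, on $\{\chi>0\}$.

\begin{theorem}\label{ThmStein}
Suppose that the history at time $t$ is diffuse. There are scalars $\alpha_{ts},\beta_{ts},\varsigma_t$, determined by the history, with
\begin{equation}\label{EqMemory}
 \sum_{s<t}\omega(t-s)\big(|\alpha_{ts}|+|\beta_{ts}|\big)\le C\vt^2,\qquad|\varsigma_t-1|\le C\vt^2,
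\end{equation}
for which the innovation $\zeta^t:=\xi^t-\sum_{s<t}(\alpha_{ts}\xi^s+\beta_{ts}a^s)$ has the following property. For every $l$ and every $C^1$ function $\psi$, evaluated at $\zeta^t$,
\begin{equation}\label{EqStein}
 \Big|\E_t\big[\chi\,(\zeta^t_l\psi-\varsigma_t^2\,\partial_l\psi)\big]\Big|
 \le\delta_1\,\E_t\big[\chi\,(|\psi|+\|\nabla\psi\|_2)\big]+n^4\,\E_t\big[|\psi|\,\mathbf 1_{\{0<\chi<1\}}\big],
\end{equation}
where $\delta_1\prec\sqrt\delta$.
\end{theorem}

If the right-hand side were zero, then~\eqref{EqStein} would characterize the law $\mathcal N(0,\varsigma_t^2I)$. The sampling error is thus a nearly Gaussian innovation plus a short memory term.

\begin{proof}
Define the second kernel
\begin{equation}\label{EqRho}
 \rho_l(u):=\frac1{p_l(u)}\int_u^\infty(\tau_l(y)-1)\,p_l(y)\,dy .
\end{equation}
For a fixed unit vector $w$, consider the vector field on data space
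\[
 V_{w,l}:=\frac1{\sqrt n}\sum_{j=1}^nk_{w,l}(x_j)\frac{\partial}{\partial x_{jl}},\qquad
 k_{w,l}(x):=\tau_l(x_l)\,h(\ip{w}{x})+w_l\,\rho_l(x_l)\,h'(\ip{w}{x}).
\]
The kernels satisfy $\E[x_lf]=\E[\tau_l\partial_lf]$ and $\E[(\tau_l-1)f]=\E[\rho_l\partial_lf]$. Hence, for every Lipschitz function $f(X)$ of bounded support,
\begin{equation}\label{EqIBP}
 \E[V_{w,l}f]=\E[S_{w,l}f],\qquad
 S_{w,l}:=\sqrt n\,\Big(F_n(w)_l-w_l^2\,\Pn\big[\rho_l(x_l)h''(\ip{w}{x})\big]\Big).
\end{equation}
Let $H(q):=\E[h(Z)h(Z')]$ for standard Gaussians $Z,Z'$ with correlation $q$, so that $H'(q)=\E[h'(Z)h'(Z')]$. The Hermite expansion of $h$ has no terms of degree below three. Therefore $H(1)=1$, $|H(q)|\le q^2$ and $0\le H'(q)\le Cq^2$. The following lemma is proved in Appendix~\ref{AppDeriv}.

\begin{lemma}\label{LemDeriv}
On $\{\chi>0\}$, the following hold for all $l,l'$ and all unit vectors $v,w,w'$ of sup norm at most $\log d/\sqrt d$:
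\begin{enumerate}
\item[(a)] $S_{w,l}=Y(w)_l-\sqrt n\,F_l(w)+O_\prec(\delta)$;
\item[(b)] $V_{w,l}Y(v)=H(q)\,e_l+H'(q)\,v_l\,w+O_\prec(\eps)$, where $q=\ip{v}{w}$;
\item[(c)] $\|V_{w',l'}V_{w,l}Y(v)\|_2\prec n^{-1/2}$ almost everywhere.
\end{enumerate}
\end{lemma}

\paragraph{A field that fixes the past:}
Fix the history and the index $l$, and treat $w^0,\dots,w^t$ as constant vectors. Let $\mathcal Y:=(Y(w^s))_{s<t}\in\R^{td}$. For $m=(r,k)$ with $r<t$, write $V_m:=V_{w^r,k}$ and $S_m:=S_{w^r,k}$. Let $\Gamma$ be the square matrix with columns $V_m\mathcal Y$, and let $b:=V_{w^t,l}\mathcal Y$. Lemma~\ref{LemDeriv}(b) approximates these by $\Gamma^0$ and $b^0$, whose blocks are
\[
 (\Gamma^0c)_s:=\sum_{r<t}\big[H(q_{sr})c_r+H'(q_{sr})\ip{w^s}{c_r}w^r\big],\qquad
 b^0_s:=H(q_{st})e_l+H'(q_{st})w^s_lw^t .
\]
The next lemma is proved in Appendix~\ref{AppSolve}.

\begin{lemma}\label{LemSolve}
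We have $\op{(\Gamma^0)^{-1}}\le2$. The vector $c^0:=(\Gamma^0)^{-1}b^0$ has blocks
\[
 c^0_r=\alpha_re_l+\sum_{s<t}w^s_l\sum_{u\le t}y^{(s)}_{ru}w^u,
\]
where $\alpha_r$ and the arrays $y^{(s)}$ do not depend on $l$, and $\sum_{s<t}\omega(t-s)(|\alpha_s|+\|y^{(s)}\|_1)\le C\vt^2$.
\end{lemma}

In particular, $\|c^0\|_1\prec1$. On $\{\chi>0\}$, the vector $b-b^0$ and every column of $\Gamma-\Gamma^0$ have norm $O_\prec(\sqrt T\eps)$. It follows that $\op{\Gamma-\Gamma^0}\prec T\delta$, and so $\op{\Gamma^{-1}}\le3$. Put $c:=\Gamma^{-1}b$. From $c-c^0=\Gamma^{-1}\big(b-b^0-(\Gamma-\Gamma^0)c^0\big)$ we obtain
\begin{equation}\label{EqC}
 \|c-c^0\|_1\le\sqrt{Td}\,\|c-c^0\|_2\prec T\delta .
\end{equation}
The field $W:=V_{w^t,l}-\sum_mc_mV_m$ satisfies $W\mathcal Y=0$.

\paragraph{Conditional integration by parts:}
By Bayes' formula, the conditional law of $X$ has a density $\pi(\mathcal Y)$ with respect to its original law. Here $\pi$ is a normalized product of shifted densities of $\sigma N^s$, so it is smooth and $W[\pi(\mathcal Y)]=0$. Hold $N^t$ fixed. Apply~\eqref{EqIBP} to $V_{w^t,l}$ with $f=\chi\pi\psi$, and to each $V_m$ with $f=c_m\chi\pi\psi$. Subtracting gives
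\begin{equation}\label{EqCond}
 \E_t\Big[\chi\psi\Big(S_{w^t,l}-\sum_mc_mS_m+\sum_mV_mc_m\Big)\Big]
 =\E_t\big[\chi\ip{\nabla\psi}{WY(w^t)}\big]+\E_t[\psi\,W\chi].
\end{equation}

\paragraph{Identifying the terms:}
Define
\[
 \alpha_{ts}:=\alpha_s,\qquad
 \beta_{ts}:=\frac1{\sqrt d}\sum_{r<t}\sum_{u\le t}y^{(s)}_{ru}\ip{w^u}{\xi^r},\qquad
 \varsigma_t^2:=1-\sum_{s<t}H(q_{st})\alpha_s .
\]
The bounds~\eqref{EqMemory} follow from Lemma~\ref{LemSolve}. By Lemma~\ref{LemDeriv}(a), the bound~\eqref{EqC} and $\|\xi^r\|_\infty\le\log d$,
\[
 S_{w^t,l}-\sum_mc_mS_m=\xi^t_l-\sum_{r<t}\ip{c^0_r}{\xi^r}+O_\prec(T\delta)=\zeta^t_l+O_\prec(T\delta).
\]
Differentiating $\Gamma c=b$ gives $V_mc=\Gamma^{-1}(V_mb-(V_m\Gamma)c)$. By Lemma~\ref{LemDeriv}(c) and $\|c\|_1\prec1$, this vector has norm $O_\prec(\sqrt{T/n})$. There are at most $Td$ indices $m$, so
\[
 \sum_mV_mc_m\prec T^{3/2}\delta\le\sqrt\delta .
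\]
Next, Lemma~\ref{LemDeriv}(b) and~\eqref{EqC} give
\begin{align*}
 WY(w^t)&=e_l+H'(1)w^t_lw^t-\sum_{r<t}\big[H(q_{tr})c^0_r+H'(q_{tr})\ip{w^t}{c^0_r}w^r\big]+O_\prec(T\delta)\\
 &=\varsigma_t^2e_l+O_\prec(T\delta).
\end{align*}
The second line holds because every other term carries a factor $w^s_l\prec d^{-1/2}\le\delta$. Finally, $|W\chi|\le n^4$, and $W\chi=0$ almost everywhere outside $\{0<\chi<1\}$. Substituting these estimates into~\eqref{EqCond} proves~\eqref{EqStein}.
\end{proof}

\section{Consequences for random initialization}\label{SecCons}

Lemma~\ref{LemPop}(b) and Theorem~\ref{ThmStein} suggest that each rescaled coordinate roughly follows the recursion
\[
 a^{t+1}_l\approx\gamma_l\sqrt{n/d^3}\,(a^t_l)^3+\mathcal N(0,1).
\]
This recursion has a barrier at a height of order $(d^3/n)^{1/4}$. The largest Gaussian value seen in $d^K$ runs is of order $\sqrt{K\log d}$. The two results of this section show that the comparison of these quantities decides the outcome. In both, the random starts are independent and all runs use the same sample.

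\subsection{Recovery above the threshold}

Say that a run \emph{finds} source $i$ if $\min_\pm\|w^t\pm e_i\|_2\le C\sqrt{d/n}$ for all $t\ge C\log d$.

\begin{corollary}[Recovery]\label{CorUp}
In each of the following cases, with probability $1-o(1)$, every visible source is found by at least one run.
\begin{enumerate}
\item[(a)] There are $d^K$ random starts, for a fixed $K\ge C$, and $n\ge Cd^3/(K\log d)^2$.
\item[(b)] The sources are identically distributed, there are $d^{1+\nu}$ random starts for a fixed $\nu\in(0,1]$, and $n\ge C_\nu d^3/\log^2d$.
\end{enumerate}
\end{corollary}

\begin{proof}[Proof of part (a)]
Write a random start as $G/\|G\|_2$, with $G$ standard Gaussian. With probability at least $d^{-K/2-o(1)}$, we have $|G_i|\ge\sqrt{K\log d}$, $\|G_{-i}\|_\infty\le2\sqrt{\log d}$ and $\|G\|_2^2\le2d$. So with probability $1-o(1)$, such a start exists for every $i$. It satisfies $r\le2/\sqrt K$ and $\kappa\le4\sqrt{d^3/n}/(K\log d)$. Apply Theorem~\ref{ThmBasin} to one such start for each visible source.
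\end{proof}

Part (b) is proved in Appendix~\ref{AppIID}. The number of starts there is nearly minimal, since a run finds at most one source. The corollary makes no claim about the remaining runs, which may end at spurious points.

\subsection{Stagnation below the threshold}

\begin{corollary}[Stagnation]\label{CorLow}
Fix $K\ge1$, and suppose that $n\le c\,d^3/(K\log d)^2$. With probability $1-o(1)$, all of $d^K$ randomly started runs satisfy
\[
 \|w^t\|_\infty\le C\sqrt{\frac{K\log d}{d}}\qquad\text{for all }t\le(n/d^2)^{1/6}.
\]
\end{corollary}

The proof is in Appendix~\ref{AppLow}. The extracted signal is $\ip{Mw^t}{x}$, and its correlation with source $l$ is $w^t_l+O(\eps)$. Up to a constant, the iteration therefore does no better than the best of its random starts. The constants in Corollaries~\ref{CorUp}(a) and~\ref{CorLow} do not depend on $K$, so the two bounds match.

\section{Discussion}

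We have located the transition of randomly initialized FastICA at $n\asymp d^3/\log^2d$. Iterating saves a factor of about $d$ over a single step, but a further factor of about $d$ separates the algorithm from spectral methods.

The results have limits. The lower bound covers $(n/d^2)^{1/6}$ steps per run. We expect stagnation to last much longer, but we have not proved this. We have also assumed symmetric sources with densities and known mean, and our condition on $g$ excludes the cubic nonlinearity. Discrete sources, and the symmetric version of FastICA that updates $d$ directions at once, would need further ideas.

\appendix

\section{Proofs of the preliminary bounds}

We first record some properties of the kernels, dropping the index $l$. Since $\tau$ is Lipschitz with mean one, $\tau(u)\le C(1+|u|)$. Since $(\tau p)'=-(u/\tau)\,\tau p$, the function $\tau p$ decays exponentially. The sources are therefore uniformly sub-exponential.

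The kernel $\tau$ is even and $\rho$ is odd. We have $(\rho p)(u)=\operatorname{Cov}(\tau(x),\mathbf 1_{x>u})$ and $(\tau p)(u)=\operatorname{Cov}(x,\mathbf 1_{x>u})$. As $C_0x\pm\tau(x)$ is nondecreasing, it follows that $|\rho|\le C_0\tau$. Differentiation gives $\rho'=(\tau'+u)\rho/\tau-\tau+1$, so $|\rho'(u)|\le C(1+|u|)$.

We also use Lindeberg's replacement bound. Let $u,v$ have Euclidean norm at most $2$ and sup norm at most $b$, and let $f$ be smooth with polynomially bounded derivatives. The first three moments of each source are those of a Gaussian, so for $G\sim\mathcal N(0,I)$,
\begin{equation}\label{EqLind}
 \big|\E f(\ip{u}{x},\ip{v}{x})-\E f(\ip{u}{G},\ip{v}{G})\big|\le C_f\sum_l(u_l^4+v_l^4)\le8C_fb^2 .
\end{equation}

\subsection{Proof of Lemma~\ref{LemPop}}\label{AppPop}

Let $U_l:=\sum_{k\ne l}v_kx_k$. Integrating by parts twice, and then using $\E\rho_l(x_l)=0$, we find
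\begin{equation}\label{EqRep}
 F_l(v)=v_l^2\,\E\big[\rho_l(x_l)h''(\ip{v}{x})\big]
 =v_l^3\int_0^1\E\big[x_l\rho_l(x_l)\,h'''(sv_lx_l+U_l)\big]\,ds .
\end{equation}
This gives the first bound in (a). For unit vectors $y,y'$,
\[
 y^TDF(v)y'=2\sum_ly_ly_l'v_l\,\E[\rho_lh'']+\E\Big[\Big(\sum_ly_lv_l^2\rho_l(x_l)\Big)h'''(\ip{v}{x})\ip{y'}{x}\Big].
\]
The first term is $O(\|v\|_\infty^2)$ because $\E[\rho_lh'']=O(|v_l|)$. So is the second, by the Cauchy--Schwarz inequality and independence.

For (b), use $\E[x_l\rho_l(x_l)]=(\E x_l^4-3)/6$ and~\eqref{EqLind} in~\eqref{EqRep}. For (c), replace $U_i$ by a Gaussian of the same variance. This turns~\eqref{EqRep} into the expectation in~\eqref{EqVis}, up to sign, and it changes the integral by $O(\|w_{-i}\|_\infty^2)$. \qed

\subsection{Proof of Lemma~\ref{LemUnif}}\label{AppUnif}

The concentration inequalities used here can be found in~\cite{LT,VW,Ver}. Except with probability $Cnd\,e^{-cL}$, the data agree with their version clipped at $\pm L$. Clipping changes the relevant expectations by less than $n^{-1}$, and the clipped coordinates are $L$-sub-Gaussian.

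\paragraph{Part (a):}
For a unit vector $v$, the map $X\mapsto\|Xv\|_4$ is convex and $1$-Lipschitz, and its mean is at most $Cn^{1/4}$. Talagrand's convex concentration inequality and a $1/2$-net give $\sup_v\|Xv\|_4\le Cn^{1/4}+CL\sqrt d\le Cn^{1/4}$, except with probability $e^{-d}$. By Hoeffding's inequality, we may also assume that $\max_j\|x_j\|_2^2\le2d$.

\paragraph{Part (b):}
We use symmetrization and contraction, as Balakrishnan et al.~\cite{BWY} do for the EM operator. It suffices to bound $(\Pn-\E)[\ip{u}{x}^kf(\ip{v}{x})]$ uniformly over unit $u$ and $\|v\|_2\le2$, for $k\le2$ and $f\in\{1,h',h''\}$. The summands have bounded variance. By symmetrization for probabilities, it is enough to show that
\[
 Z_u:=\sup_v\Big|\sum_js_j\ip{u}{x_j}^kf(\ip{v}{x_j})\Big|\le C\sqrt{nd}
\]
uniformly in $u$, where the $s_j$ are independent signs. Condition on data with the properties in part (a). The contraction inequality gives
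\[
 \E_sZ_u\le C\Big(\sum_j\ip{u}{x_j}^{2k}(1+\|x_j\|_2^2)\Big)^{1/2}\le C\sqrt{nd}.
\]
By bounded differences, $Z_u$ has sub-Gaussian tails with variance proxy $Cn$. A union bound over a $1/4$-net of directions $u$ finishes the argument.

\paragraph{Part (c):}
After clipping, each summand has sub-exponential norm at most $CL^3$. Apply Bernstein's inequality on an $n^{-3}$-net of triples $(u,v,w)$, which has $e^{Cd\log d}$ points.

\paragraph{Part (d):}
For a symmetric matrix $B$, put
\begin{equation}\label{EqPhi}
 \Phi_w(B):=BF_n(Bw)+\bar h_n(Bw)(B^2-I)w .
\end{equation}
Then $\Phi_w(I)=F_n(w)$ and $\Phi_w(M)=\Fh(w)$. Let $\op{B-I}\le C\eps$ and $v=Bw$. Part (b), Lemma~\ref{LemPop}(a), the bound~\eqref{EqLind} and $F_n(0)=0$ show that each of $\|F_n(v)\|_2$, $\op{DF_n(v)}$ and $|\bar h_n(v)|$ is at most $C(\eps+\|w\|_\infty^2)$. Also $\|\nabla\bar h_n(v)\|_2\le C$. The product rule then gives
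\begin{equation}\label{EqDPhi}
 \|D\Phi_w(B)[\dot B]\|_2\le C(\eps+\|w\|_\infty^2)\,\op{\dot B}.
\end{equation}
Integrating from $I$ to $M$ proves the first claim, and the second follows from part (b). \qed

\section{Proofs for recovery}

\subsection{Proof of Theorem~\ref{ThmBasin}}\label{AppBasin}

Write $\mu_t:=|w^t_i|$, and let $r_t,\theta_t,\kappa_t$ be the values of $r,\theta,\kappa$ at $w^t$. We work on $\mathcal G$, where $F_n-F$ is $C\eps$-Lipschitz.

\paragraph{Leave-out sequences:}
For each $l$, including $l=i$, let $P=P_l$ set coordinates $i$ and $l$ to zero. Define unit vectors $v^t=v^{t,l}$ by $v^0\propto Pw^0$ and $v^{t+1}\propto PF_n(v^t)$, using a fixed unit vector in the range of $P$ if the right-hand side vanishes. This sequence is independent of columns $i$ and $l$ of $X$.

We have $F_l(v^t)=0$ and $F_n(v^t)_l=\Pn[x_lh(\ip{v^t}{x})]$. On $\mathcal G$, the weights $h(\ip{v^t}{x_j})$ have Euclidean norm at most $C\sqrt n$ and sup norm at most $Cn^{1/4}$. Apply Bernstein's inequality conditionally on the other columns. With probability at least $1-d^{-3}$,
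\begin{equation}\label{EqFresh}
 |F_n(v^{t,l})_l|\le C\sqrt{\log d/n}\qquad\text{for all }l\text{ and all }t\le d .
\end{equation}
Set $D_t:=\max_l\|P_lw^t-v^{t,l}\|_2/\mu_t$. If $\mu_0\le d^{-1/4}$ and $r_0\le1$, then $D_0\le2\mu_0$.

\paragraph{First phase:}
Suppose that $\mu_t\le d^{-1/4}$, that $r_t,D_t\le1$, and that $\kappa_t\le c$. Then $\|w^t-v^t\|_2\le3\mu_t$ and $\eps\le\mu_t^2$. Lemma~\ref{LemUnif}(d), the Lipschitz bound and~\eqref{EqFresh} give
\begin{equation}\label{EqSup}
 \|\Fh(w^t)-F(w^t)\|_\infty\le C\eps\mu_t+C\sqrt{\log d/n}=C\kappa_t\mu_t^3 .
\end{equation}
Since $\eps/\mu_t^3\le2\kappa_t\theta_t$, Theorem~\ref{ThmPop} yields
\begin{equation}\label{EqRec1}
 r_{t+1}\le C(r_t^3+\kappa_t),\qquad\theta_{t+1}\le C(r_t^2+\kappa_t)\,\theta_t .
\end{equation}

To update $D_t$, split $P\Fh(w^t)-PF_n(v^t)$ into four parts. The whitening error and the increment of $F_n-F$ are each $O(\eps\mu_t)$. By~\eqref{EqRep}, deleting two centered coordinates of $w^t$ changes any other coordinate $F_k$ by $O(|w^t_k|^3\mu_t^2)$. Hence $P[F(w^t)-F(Pw^t)]=O(\mu_t^4)$. Finally, Lemma~\ref{LemPop}(a) gives $F(Pw^t)-F(v^t)=O((r_t+D_t)^2D_t\mu_t^3)$.

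Suppose also that $\mu_{t+1}\le d^{-1/4}$ and $r_{t+1}\le1$. Then $1-\|Pw^{t+1}\|_2\le2\mu_{t+1}^2$ and $\|P\Fh(w^t)\|_2\ge c\mu_t^3/\mu_{t+1}$. Normalizing, we obtain
\begin{equation}\label{EqRec2}
 D_{t+1}\le C\big((r_t+D_t)^2D_t+\kappa_t+d^{-1/4}\big).
\end{equation}
For small $c_2$, the bounds~\eqref{EqRec1} and~\eqref{EqRec2} preserve the conditions
\begin{equation}\label{EqCone}
 r_t\le c_2,\qquad D_t\le c_2,\qquad\kappa_t\le c_2^2
\end{equation}
throughout this phase, and they halve $\theta_t$ at each step. So within $C\log d$ steps we reach $\mu_t>d^{-1/4}$, with $r_t\le c_2$.

\paragraph{Second phase:}
Now Lemma~\ref{LemUnif}(d) allows us to apply Theorem~\ref{ThmPop} with $\kappa=C\eps/\mu_t^3=o(1)$. Thus $r_{t+1}\le c_2$ and $\theta_{t+1}\le\theta_t/2+C\eps/\mu_t^3$. In particular $\theta_{t+1}\le\max\{\theta_t,1\}$, so the iterates remain in this phase. After $C\log d$ steps we have $\theta_t\le1$, and from then on $\theta_{t+1}\le\theta_t/2+C\eps$. \qed

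\subsection{Proof of Corollary~\ref{CorUp}(b)}\label{AppIID}

Call a start $G/\|G\|_2$ good for source $i$ if
\[
 (1+\nu/3)\sqrt{2\log d}\le|G_i|\le3\sqrt{\log d},\qquad\|G_{-i}\|_\infty\le\sqrt{2\log d},\qquad\|G\|_2^2\le2d,
\]
and at least $d^{3/4}$ coordinates satisfy $|G_l|\ge\frac12\sqrt{\log d}$. This has probability $d^{-(1+\nu/3)^2-o(1)}$. So with probability $1-o(1)$, every source has a good start.

Choose $k=k(\nu)$ with $(1+\nu/3)^{-3^k}\le c_2/2$. We show that the first-phase hypotheses hold for $k$ steps. As long as they hold, Lemma~\ref{LemPop}(b) and~\eqref{EqSup} give
\[
 \frac{w^{t+1}_l}{w^{t+1}_i}=\Big(\frac{w^t_l}{w^t_i}\Big)^3+O(\kappa_t+d^{-1/4}),
\]
because all the $\gamma_l$ are equal and nonzero. Also $\kappa_{t+1}\le C\kappa_t$ by~\eqref{EqRec1}.

Taking $C_\nu$ large makes $\kappa_0$ as small as we wish. For $t\le k$, every ratio is then as close as we wish to the $3^t$-th power of its initial value. Hence $r_t<1$ and $r_k\le c_2$. Moreover, $d^{3/4}$ of the ratios remain at least $\frac12\,6^{-3^k}$ in absolute value, which forces $\mu_t\le d^{-1/4}$. So~\eqref{EqRec2} applies at each step and gives $D_t\le C^k\kappa_0+o(1)$. Thus~\eqref{EqCone} holds at time $k$, and the preceding proof continues from there. \qed

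\section{Proofs of the lemmas for Theorem~\ref{ThmStein}}

\subsection{Proof of Lemma~\ref{LemDeriv}}\label{AppDeriv}

Let $b:=2\log d/\sqrt d$. Since $d^{2+\eta}\le n\le d^3$, we have $b^2\prec\eps=o(b)$.

\paragraph{Part (a):}
By~\eqref{EqRep}, the error equals $\sqrt n\,(F_n-\Fh)(w)_l-\sqrt n\,w_l^2(\Pn-\E)[\rho_lh'']$. By Lemma~\ref{LemUnif}(c,d), this is $O_\prec(\sqrt n\,\eps^2)=O_\prec(\delta)$.

\paragraph{Part (b):}
Write $V=V_{w,l}$, $k=k_{w,l}$ and $u=Mv$. Then $\|u-v\|_2\le C\eps$ and $\|u\|_\infty\le b$. Differentiating~\eqref{EqPhi} gives
\[
 VY(v)=\sqrt n\,\Big(M(VF_n)(u)+(V\bar h_n)(u)\,(M^2-I)v+D\Phi_v(M)[VM]\Big).
\]
We have $\sqrt n\,(V\bar h_n)(u)=u_l\Pn[kh'']\prec1$ and $\sqrt n\,\op{V\Sh}\le2\|\Pn[kx]\|_2\prec1$. By~\eqref{EqDPhi}, the last two terms are $O_\prec(\eps)$. For the first term,
\[
 \sqrt n\,(VF_n)(u)=\Pn\big[k\,h(\ip{u}{x})\big]e_l+u_l\,\Pn\big[k\,\big(xh'(\ip{u}{x})-uh''(\ip{u}{x})\big)\big].
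\]
Lemma~\ref{LemUnif}(c) lets us replace $\Pn$ by $\E$ at a cost of $O_\prec(\eps)$. Expand in $x_l$, using $\E\tau_l=1$ and $\E[x_l\tau_l]=\E\rho_l=0$, and then apply~\eqref{EqLind}. This gives
\[
 \E\big[k\,h(\ip{u}{x})\big]=H(q)+O(b^2+\eps).
\]

Now consider the vector multiplying $u_l$. The $\rho_l$ part of $k$ contributes $O(b)$. In the $\tau_l$ part, coordinate $l$ is $O(b)$ because $\E[x_l\tau_l]=0$. For $j\neq l$, integration by parts in coordinate $j$ shows that the $j$th entry is
\[
 w_j\,\E\big[\tau_j\tau_l\,h'(\ip{w}{x})h'(\ip{u}{x})\big]+u_j\,\E\big[(\tau_j-1)\tau_l\,h(\ip{w}{x})h''(\ip{u}{x})\big].
\]
This equals $w_jH'(q)+O(b)(|w_j|+|u_j|)$. So the vector is $H'(q)w+O(b)$. Replacing $u_l$ by $v_l$ and $M$ by $I$ costs a further $O(\eps)$.

\paragraph{Part (c):}
Let $V'=V_{w',l'}$. Both $|k|$ and each partial derivative of $k$ are $O_\prec(1+|\ip{w}{x}|)$. By Lemma~\ref{LemUnif}(a),
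\[
 \|VX\|_F\prec1,\qquad\|VX\|_4\prec n^{-1/4},\qquad\|V'VX\|_F\prec n^{-1/2},
\]
where the $\ell_4$ norm is that of the single nonzero column. Hence the first and second derivatives of $\Sh$, and of $M$, have operator norms $O_\prec(n^{-1/2})$ and $O_\prec(n^{-1})$.

Put $\mathbf Z:=XM$ and $\mathbf u:=\mathbf Zv$. Then $\|V\mathbf u\|_4\prec n^{-1/4}$, and likewise for $V'$. It follows that each of $\mathbf Z$, $h(\mathbf u)$ and $h'(\mathbf u)$ has norm $O_\prec(\sqrt n)$, first derivatives $O_\prec(1)$, and second derivative $O_\prec(n^{-1/2})$. The claim now follows from the product rule applied to
\[
 Y(v)=n^{-1/2}\big(\mathbf Z^Th(\mathbf u)-\ip{\mathbf 1}{h'(\mathbf u)}\,v\big). \qquad\qed
\]

\subsection{Proof of Lemma~\ref{LemSolve}}\label{AppSolve}

Since $T\delta^{0.35}=o(1)$, condition~\eqref{EqOverlap} gives, for every $s\le t$,
\begin{equation}\label{EqRows}
 \sum_{r\ne s}|q_{sr}|\le3\vt,\qquad\sum_{r\ne s}\omega(s-r)\,q_{sr}^2\le5\vt^2 .
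\end{equation}
The diagonal blocks of $\Gamma^0$ are $I+H'(1)w^s(w^s)^T\succeq I$. The norms of the other blocks have row and column sums at most $C\vt^2$. This proves the bound on the inverse.

Put $\alpha_t:=-1$, and let $(\alpha_s)_{s<t}$ solve $\sum_{r\le t}H(q_{sr})\alpha_r=0$ for all $s<t$. By~\eqref{EqRows} and the submultiplicativity of $\omega$, the Neumann series gives $\sum_{s<t}\omega(t-s)|\alpha_s|\le10\vt^2$.

Substitute $c_r=\alpha_re_l+\sum_{u\le t}y_{ru}w^u$ into $\Gamma^0c=b^0$. The coefficients of $e_l$ agree. Those of $w^u$ agree provided that, for $s<t$ and $u\le t$,
\[
 \sum_{r<t}H(q_{sr})\,y_{ru}+\mathbf 1_{\{u<t\}}H'(q_{su})\sum_{u'\le t}q_{su'}\,y_{uu'}=-\alpha_uH'(q_{su})\,w^s_l .
\]
The operator on the left does not depend on $l$. It is the sum of a diagonal operator, with entries $1+H'(1)\mathbf 1_{\{s=u\}}$, and a remainder whose $\ell_1\to\ell_1$ norm is at most $C\vt$ by~\eqref{EqRows}. So its inverse has $\ell_1\to\ell_1$ norm at most $2$. By linearity, $y=\sum_sw^s_l\,y^{(s)}$ with
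\[
 \|y^{(s)}\|_1\le C\sum_{u\le t}q_{su}^2\,|\alpha_u| .
\]
Multiply by $\omega(t-s)\le\omega(t-u)\,\omega(u-s)$, sum over $s<t$, and use~\eqref{EqRows}. \qed

\section{Proof of Corollary~\ref{CorLow}}\label{AppLow}

It suffices to show that the bound holds for one run with probability at least $1-d^{-K-1}$. We first treat the perturbed iteration $w^{t+1}=Y^t/\|Y^t\|_2$ in the setting of Section~\ref{SecStein}. Let $A:=C_2\sqrt{K\log d}$ for a large constant $C_2$.

\subsection{Tail bounds for the innovations}

\begin{lemma}\label{LemTail}
Fix $t\le T$, and let $\mathcal D_t$ be the event that the history at time $t$ is diffuse.
\begin{enumerate}
\item[(a)] Outside an event of probability $d^{-K-3}$, we have $\|\zeta^t\|_\infty\le A/8$ on $\mathcal D_t$.
\item[(b)] Let $f_1,\dots,f_d$ be $\log^2d$-Lipschitz functions determined by the history. Outside an event of probability $\exp(-\log^5d)$, we have on $\mathcal D_t$
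\[
 \frac1d\sum_l\big(f_l(\zeta^t_l)-\E_Zf_l(\varsigma_tZ)\big)\prec\sqrt\delta .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Average~\eqref{EqStein} over the histories in $\mathcal D_t$. On $\mathcal D_t\cap\{\chi>0\}$ we have $\|\zeta^t\|_2\le n$, so the test functions below are at most $\exp(C\log^6d)$. The last term in~\eqref{EqStein} therefore contributes at most $1/d$.

For (a), take $\psi(\zeta)=\zeta_l^{2m-1}$ with $m=\lceil(K+3)\log d\rceil$. By H\"older's inequality, the moment $J:=\E[\mathbf 1_{\mathcal D_t}\chi\,(\zeta^t_l)^{2m}]$ satisfies
\[
 J\le CmJ^{1-1/m}+J^{1-1/(2m)}+1 .
\]
So $J^{1/(2m)}\le C\sqrt m$. Apply Markov's inequality and a union bound over $l$.

For (b), we may assume that each $f_l$ is $C^1$. Stein's equation
\[
 u\,g_l(u)-\varsigma_t^2g_l'(u)=f_l(u)-\E_Zf_l(\varsigma_tZ)
\]
has a solution with $|g_l|+|g_l'|\le C\sup|f_l'|$; see~\cite[Lemma 2.4]{CGS}. Let $R$ be $d$ times the average in (b), and let $m=\lceil\log^5d\rceil$. Apply~\eqref{EqStein} with $\psi=g_l(\zeta_l)R^{2m-1}$ and sum over $l$. Since $\|\nabla R\|_2\prec\sqrt d$, the moment $J:=\E[\mathbf 1_{\mathcal D_t}\chi R^{2m}]$ satisfies
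\[
 J\prec d\sqrt\delta\,J^{1-1/(2m)}+d^{3/2}J^{1-1/m}+1 .
\]
As $d^{-1/4}\le\sqrt\delta$, we get $J^{1/(2m)}\prec d\sqrt\delta$. Markov's inequality completes the proof.
\end{proof}

\subsection{The induction}

Put $\lambda_s:=\sqrt d/\|Y^s\|_2$. Let $\mathcal E_t\subset\mathcal D_t$ be the event that, in addition, $\|a^s\|_\infty\le A$ for $s\le t$, while $\|\xi^s\|_\infty\le A/4$ and $\lambda_s\in[\frac12,2]$ for $s<t$. The event $\mathcal E_0$ has probability at least $1-d^{-K-2}$.

We apply Lemma~\ref{LemTail}(a) at every time, and part (b) to $\exp(C\log^3d)$ families of functions specified below. The total failure probability is at most $d^{-K-2}$. Outside the failure events, we show that $\mathcal E_t$ implies $\mathcal E_{t+1}$ for $t<T$.

Let $[u]$ denote $u$ clipped to $[-A,A]$, and define $\phi_l(u):=\gamma_l\sqrt{n/d^3}\,[u]^3$. For small $c$, the assumption on $n$ makes $\phi_l$ a $\vt^2$-Lipschitz function. Apply $\phi$ coordinatewise. On $\mathcal E_t$, Lemma~\ref{LemPop}(b) gives, for $r\le t$,
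\begin{equation}\label{EqSys}
 \xi^r=\zeta^r+\sum_{u<r}\big(\alpha_{ru}\xi^u+\beta_{ru}a^u\big),\qquad
 a^{r+1}=\lambda_r\big(\xi^r+\phi(a^r)+\mathsf e^r\big),
\end{equation}
where $\|\mathsf e^r\|_\infty\prec d^{-1/2}$.

\paragraph{Bounding the norms:}
Lemma~\ref{LemTail}(a) and~\eqref{EqMemory} give $\|\xi^t\|_\infty\le A/4$. Lemma~\ref{LemTail}(b) with $f_l(u)=[u]^2$ gives $\|\zeta^t\|_2=(1+O(\vt^2))\sqrt d$. The same estimate follows for $\xi^t$, and then for $Y^t=\xi^t+\phi(a^t)+\mathsf e^t$. Hence $\lambda_t\in[\frac12,2]$ and $\|a^{t+1}\|_\infty\le A$. It remains to bound $q_{s,t+1}$ for $s\le t$.

\paragraph{Discarding the distant past:}
Let $s':=\max\{s,\,t-\lceil\log_2d\rceil\}$. Define $(\tilde\xi^r,\tilde a^{r+1})$ for $s'\le r\le t$ by the recursion~\eqref{EqSys}, with the same coefficients, with $[\zeta^r]$ in place of $\zeta^r$, and with $\mathsf e^r=0$. As initial values, take $\tilde a^u=0$ for $u\le s'$ and $\tilde\xi^u=0$ for $u<s'$. Put $B_r:=1/\omega((r-s')_+)$. We claim that, for $s'\le r\le t$,
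\begin{equation}\label{EqForget}
 \|\xi^r-\tilde\xi^r\|_2+\|a^{r+1}-\tilde a^{r+1}\|_2\le C\vt^2B_r\sqrt d .
\end{equation}
Indeed, suppose that all earlier differences with time index $u$ are at most $2B_u\sqrt d$. This is true of the initial values. Since $B_u\le\omega(r-u)B_r$, the bound~\eqref{EqMemory} controls the first term in~\eqref{EqForget}. The second term is then controlled by the Lipschitz property of $\phi$ and by $\|\mathsf e^r\|_\infty=o(\delta^{0.45})$. As $B_r\le2B_{r+1}$, the supposition carries over to the next step.

Taking $r=t$ in~\eqref{EqForget}, we obtain for small $\vt$ that
\begin{equation}\label{EqQ}
 |q_{s,t+1}|\le d^{-1}\big|\ip{a^s}{\tilde a^{t+1}}\big|+\vt\,2^{-(t+1-s)}+\delta^{0.45}.
\end{equation}

\paragraph{Averaging over the recent innovations:}
Let $\Theta$ collect the coefficients $\alpha_{ru},\beta_{ru},\lambda_r,\varsigma_r$ with indices in $[s',t]$. It lies in a fixed bounded set of dimension $O(\log^2d)$, defined by~\eqref{EqMemory} and $\lambda_r\in[\frac12,2]$. We can write
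\[
 \tilde a^{t+1}_l=\Psi_l(\zeta^{s'}_l,\dots,\zeta^t_l;\Theta).
\]
The function $\Psi_l$ is odd in the vector of innovations. Since the feedback in the recursion has total weight $O(\vt^2)$, it is also $4$-Lipschitz in the innovations and $O_\prec(1)$-Lipschitz in $\Theta$, both in the sup norm.

Take a $d^{-1}$-net of the coefficient set. It has at most $\exp(C\log^3d)$ points. For a fixed net point $\bar\Theta$, define
\[
 \mathcal M_r:=\frac1d\sum_la^s_l\;\E_Z\Psi_l\big(\zeta^{s'}_l,\dots,\zeta^{r-1}_l,\bar\varsigma_rZ_r,\dots,\bar\varsigma_tZ_t;\bar\Theta\big),\qquad s'\le r\le t+1,
\]
where the $Z_r$ are independent standard Gaussians. By oddness, $\mathcal M_{s'}=0$. The $l$th summand of $\mathcal M_{r+1}$ is a $4A$-Lipschitz function of $\zeta^r_l$, and this function is determined by the history at time $r$. Apply Lemma~\ref{LemTail}(b) to these functions, for every choice of $(s,t,r,\bar\Theta)$. It gives
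\[
 \mathcal M_{r+1}-\mathcal M_r\prec\sqrt\delta+|\varsigma_r-\bar\varsigma_r| .
\]
Now choose the net point nearest to $\Theta$ and sum over $r$. We find that $d^{-1}\ip{a^s}{\tilde a^{t+1}}\prec\sqrt\delta$. Together with~\eqref{EqQ}, this proves~\eqref{EqOverlap} at time $t+1$ and completes the induction.

\paragraph{Removing the perturbation:}
For each $\sigma\in(0,\delta]$, the event $\mathcal E_T$ has probability at least $1-d^{-K-1}$. Take a sequence $\sigma_j\to0$. By Fatou's lemma, with at least this probability, $\mathcal E_T$ holds for infinitely many $j$. Along that subsequence, the normalizing factors are at least $\sqrt d/2$. Since $\Fh$ is continuous, the perturbed iterates converge to the iterates~\eqref{EqAlg}. These therefore satisfy $\|w^t\|_\infty\le A/\sqrt d$ for all $t\le T$. \qed

\end{document}
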